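\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\allowdisplaybreaks
\numberwithin{equation}{section}

\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Sp}{\mathbb S^{N-1}}
\newcommand{\Hs}{\mathcal H^{N-1}}
\newcommand{\E}{\mathcal E}
\newcommand{\F}{\mathcal F}
\newcommand{\comp}{\subset\subset}
\newcommand{\Cp}{\operatorname{Cap}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\step}[2]{\par\medskip\noindent\underline{\it Step~#1.}\emph{ #2}\par\noindent}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corol}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defin}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[The sharp $\eps-\eps^\beta$ property]{The sharp $\eps-\eps^\beta$ property for clusters\\ and the caps of the Wulff shape}
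\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We find the optimal form of the $\eps-\eps^\beta$ property for perimeter densities $h(x)\varphi(\nu)$, for every Wulff shape and every modulus of continuity of $h$. It is governed by the volume of the caps of the Wulff shape. For clusters with a general double density we prove a sharp estimate in terms of the diameter of the caps, and we show that in dimension at least four their volume is not enough.
\end{abstract}

\maketitle

\section{Introduction}

Comparison arguments for isoperimetric problems usually produce a competitor with a slightly wrong volume, and one needs to know how much perimeter it costs to correct the error. For smooth densities an error $\eps$ costs at most $C|\eps|$; for clusters this is Almgren's volume-fixing lemma~\cite{Alm,Mag}. For rougher densities one can only expect a bound $C|\eps|^\beta$ with $\beta<1$, called the $\eps-\eps^\beta$ property. This paper identifies the quantity on which the best bound depends.

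Let $N\geq 2$. Given two positive densities $f(x)$ and $g(x,\nu)$, the weighted volume and perimeter of a set $E\subseteq\R^N$ are
\[
|E|_f=\int_E f\,dx\,,\qquad P(E)=P_g(E)=\int_{\partial^*E} g(x,\nu_E(x))\,d\Hs\,.
\]
An $m$-cluster is a family $\E=(E_1,\dots,E_m)$ of essentially disjoint sets of finite perimeter. We call $E_0$ the complement of their union, and we set
\begin{equation}\label{percl}
|\E|_f=\big(|E_1|_f,\dots,|E_m|_f\big)\,,\qquad P(\E)=\frac12\Big(\sum_{i=1}^m P(E_i)+P\Big(\bigcup_{i=1}^m E_i\Big)\Big)\,.
\end{equation}
Thus an interface with $E_0$ is weighted by $g$, and any other interface by $g^s(x,\nu)=(g(x,\nu)+g(x,-\nu))/2$.

When $g$ is $\alpha$-H\"older in $x$, the $\eps-\eps^\beta$ property is known with
\begin{equation}\label{oldbeta}
\beta=\frac{\alpha+(N-1)(1-\alpha)}{\alpha+N(1-\alpha)}\,.
\end{equation}
This was proved by Cinti and Pratelli~\cite{CP} for sets with $g=f$, by Pratelli and Saracco~\cite{PS} for sets with double density, and by Scattaglia and Pratelli~\cite{SP} for clusters. The regularity of isoperimetric sets obtained from~\eqref{oldbeta} was later improved to the optimal one in~\cite{BCS}, and in~\cite{BCM} for elliptic anisotropies. These two papers start from~\eqref{oldbeta} and then use elliptic estimates for minimizers.

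The exponent~\eqref{oldbeta} does not take into account how $g$ depends on $\nu$. To describe this dependence we use the \emph{Wulff shapes}
\[
W_x=\big\{y\in\R^N:\ y\cdot\nu\leq g(x,\nu)\ \ \forall\,\nu\in\Sp\big\}\,.
\]
For a convex body $W$, the \emph{cap} of height $t$ in direction $\nu\in\Sp$ is
\[
\Cp(W,\nu,t)=\Big\{y\in W:\ y\cdot\nu\geq \max_{z\in W}z\cdot\nu-t\Big\}\,.
\]
We call $V_W(t)$ and $D_W(t)$ the supremum over $\nu$ of the Lebesgue measure and of the diameter of these caps.

We work in a bounded open set $A$. A \emph{modulus} is a continuous, concave, nondecreasing function $\omega:[0,\infty)\to[0,1]$ which vanishes only at $0$. Our standing assumption is that $f$ is Borel, $g$ is l.s.c., and for some $M\geq1$ and some modulus $\omega$
\begin{equation}\label{hyp}
\frac1M\leq f(x),\,g(x,\nu)\leq M\,,\qquad |g(x,\nu)-g(y,\nu)|\leq M\omega(|x-y|)
\end{equation}
for all $x,y\in A$ and $\nu\in\Sp$. No convexity or ellipticity is required. Given a nondecreasing $V:(0,1]\to(0,\infty)$ with $V(0^+)=0$, we say that \emph{the caps of $g$ are bounded by $V$} if one of the following conditions holds for all $x\in A$ and $0<t\leq1$:
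\begin{enumerate}[(a)]
\item $g(x,\nu)=h(x)\varphi(\nu)$ and $V_{W_x}(t)\leq V(t)$;
\item $t\,D_{W_x}(t)^{N-1}\leq V(t)$.
\end{enumerate}
The role of $\eps^\beta$ will be played by
\begin{equation}\label{defPsi}
\Psi(\eps)=\Psi_{\omega,V}(\eps)=\inf_{\delta>0}\bigg\{\frac{\omega(\delta)}\delta\,\eps+V(\omega(\delta))^{\frac1N}\eps^{\frac{N-1}N}\bigg\}\,.
\end{equation}
Our main result is the following; see Definition~\ref{defprop} for the terminology.

\begin{theorem}\label{main}
Assume~\eqref{hyp}, and let the caps of $g$, and also those of $g^s$ if $m\geq2$, be bounded by $V$. Then every $m$-cluster $\E$ which is connected in $A$ has the $\eps-\Psi(\eps)$ property in $A$. If $m=1$, or if $g$ is even in $\nu$, the same constants work for all the clusters in an $L^1(A)$ neighbourhood of $\E$. The constants and the neighbourhood depend on $f$ and $g$ only through $M$, $\omega$ and $V$.
\end{theorem}

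Every density satisfies~(b) with $V(t)=(2M)^{N-1}t$. This choice gives back the theorem of~\cite{SP} for all densities which are continuous in $x$, including the arbitrarily small constant for $\alpha=0$. Smaller caps give a better exponent.

\begin{corol}\label{holder}
Assume~\eqref{hyp} with $\omega(s)=\min\{s,1\}^\alpha$, $0<\alpha<1$. Every cluster which is connected in $A$ has the $\eps-\eps^\beta$ property in $A$, with
\begin{equation}\label{newbeta}
\beta=\beta(\alpha,\kappa)=\frac{\kappa\alpha+(N-1)(1-\alpha)}{\kappa\alpha+N(1-\alpha)}\,,
\end{equation}
in each of the following cases:
\begin{enumerate}[\rm (i)]
\item $g=h(x)\varphi(\nu)$, and $V_W(t)\leq Ct^\kappa$ for the Wulff shape $W$ of $\varphi$, and also for that of $\varphi^s$ if $m\geq2$;
\item the functions $g(x,\cdot)$ are bounded in ${\rm C}^{1,\gamma}(\Sp)$ for some $0<\gamma\leq1$, and $\kappa=1+(N-1)\gamma/(1+\gamma)$.
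\end{enumerate}
\end{corol}

The exponent~\eqref{newbeta} is strictly increasing in $\kappa$, and~\eqref{oldbeta} is the case $\kappa=1$. The next result shows that $\Psi$ is optimal for each Wulff shape and each modulus.

\begin{theorem}\label{sharp}
Let $\varphi$ be the support function of a convex body $W$ having $0$ in its interior, and let $\omega$ be a modulus. For $e\in\Sp$, set $f\equiv1$, $g(x,\nu)=(1+\omega(|x\cdot e|))\varphi(\nu)$ and $H=\{x\cdot e<0\}$. The following holds for $0<\eps\leq1$, with $c>0$ independent of $e$ and $\eps$.
\begin{enumerate}[\rm (i)]
\item If $F\Delta H\comp A$ and $|F\setminus H|_f\geq\eps$, then $P(F;A)-P(H;A)\geq c\,\Psi_{\omega,V}(\eps)$, where $V(t)$ is the volume of $\Cp(W,e,t)$. For each $\eps$ there is a direction $e$ for which this holds with $V=V_W$.
\item For $m\geq2$ there is an $m$-cluster $\E$, connected in a suitable $A$, such that the same bounds, with $(W-W)/2$ in place of $W$, hold for $P(\F;A)-P(\E;A)$ whenever $\F\Delta\E\comp A$ and $|F_1|_f=|E_1|_f+\eps$.
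\end{enumerate}
\end{theorem}

Half-spaces through a point form a compact family in $L^1(A)$. Hence, whatever $W$ and $\omega$ are, the uniform estimate of Theorem~\ref{main} for sets fails for any function $\widetilde\Psi$ with $\liminf_{\eps\to0}\widetilde\Psi/\Psi_{\omega,V_W}=0$. Often a single set and a single density suffice. If $W$ is the unit ball of $\ell^p$, $2\leq p\leq\infty$, then both $V_W(t)$ and the volume of the cap in direction $e_N$ have order $t^{1+(N-1)/p}$; for finite $p$, moreover, $\varphi$ is of class ${\rm C}^{1,1/(p-1)}$ on the sphere. So Corollary~\ref{holder} is sharp for all $1\leq\kappa\leq(N+1)/2$ and all $\gamma$. We will also see that clusters can have a strictly worse exponent than sets (Remark~\ref{setsclusters}).

It is natural to ask whether the product structure can be dropped from~(a). This is so for $N=2$, where $V_W(t)$ and $tD_W(t)$ are comparable. It is false for $N\geq4$, by the next theorem. We do not know the answer for $N=3$.

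\begin{theorem}\label{counter}
Let $N\geq4$, $2/(N-1)<\alpha<1$ and $f\equiv1$. There is a density $g$, convex in $\nu$ and satisfying~\eqref{hyp} on $\R^N$ with $\omega(s)=\min\{s,1\}^\alpha$, such that $V_{W_x}(t)\leq Ct^{N/2}$ for all $x$, while the half-space $\{x_N<0\}$ does not have the $\eps-\eps^{\beta(\alpha,N/2)}$ property in any ball.
\end{theorem}

The paper is organized as follows. Section~\ref{secnot} fixes the notation. In Section~\ref{secfirst} we estimate the cost of adding a Wulff shape to a set. Changing the volume by means of balls is a classical idea, see~\cite{GMT} and, more recently,~\cite{APP}. Section~\ref{secsecond} is the core of the paper and deals with a single interface. In case~(a) we find a good position for the Wulff shape by sliding a barrier, built from symmetric convex subsets of $W$ in the spirit of Macbeath's regions~\cite{Mac}. In case~(b) we use a cancellation in the first variation. Section~\ref{secthird} contains an infiltration lemma adapted from~\cite{SP}. Theorem~\ref{main} is proved in Section~\ref{secproof}, and the lower bounds in Section~\ref{secsharp}.

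\subsection{Notation and basic facts about perimeters and caps}\label{secnot}

We write $|E|$ for the Lebesgue measure and $P(E;U)$ for the perimeter in $U$. Volumes and perimeters are computed in $A$ unless otherwise stated, and all the sets whose perimeter we consider have finite perimeter in $A$. In Sections~\ref{secfirst}--\ref{secthird}, the positive constants $c,\,C$ depend only on $N$ and $M$, unless we say otherwise. We extend $g(x,\cdot)$ by positive $1$-homogeneity, and call $\hat g(x,\cdot)$ its convex envelope, which is the support function of $W_x$. Since $W_y\subseteq(1+M^2\omega(|x-y|))W_x$, the density $\hat g$ satisfies~\eqref{hyp} with $M^3$ in place of $M$.

We freely use the basic theory of sets of finite perimeter~\cite{AFP,Mag}. In particular we use De Giorgi's blow-up theorem, the $L^1$ lower semicontinuity of $P_g$ when $g$ is continuous and convex in $\nu$, and the Wulff inequality: if $\psi$ is the support function of a convex body $K$, and $G$ has finite measure and perimeter, then
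\begin{equation}\label{wulff}
\int_{\partial^*G}\psi(\nu_G)\,d\Hs\geq N|K|^{\frac1N}|G|^{\frac{N-1}N}\,.
\end{equation}

Each $W=W_x$ satisfies $B(0,1/M)\subseteq W\subseteq\overline B(0,M)$. A homothety centered at a top point of the cap shows that
\begin{equation}\label{doubling}
|\Cp(W,\nu,\lambda t)|\leq\lambda^N|\Cp(W,\nu,t)|\qquad\forall\,\lambda\geq1\,,
\end{equation}
and that a cap of height $t\leq1$ contains a translate of $\frac t{2M}W$. In particular $V(t)\geq ct^N$ in both cases~(a) and~(b). By~\eqref{defPsi}, the function $\Psi$ is positive and increasing on $(0,\infty)$, and
\begin{equation}\label{propPsi}
\frac{\Psi(\eps)}\eps\ \text{ is nonincreasing}\,,\qquad \frac{\Psi(\eps)}{\eps^{(N-1)/N}}\searrow0\ \text{ as }\eps\searrow0\,.
\end{equation}
The first property implies that $\Psi$ is subadditive.

\begin{defin}\label{defprop}
Two distinct indices $i,j\in\{0,\dots,m\}$ are \emph{adjacent} if $\Hs(\partial^*E_i\cap\partial^*E_j\cap A)>0$. The cluster $\E$ is \emph{connected in $A$} if the resulting graph is connected. It has the \emph{$\eps-\Psi(\eps)$ property in $A$} if there are $\bar\eps,\,C_{\rm per}>0$ such that, for each $\eps\in\R^m$ with $|\eps|<\bar\eps$, some cluster $\F$ satisfies
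\[
\F\Delta\E\comp A\,,\qquad|\F|_f=|\E|_f+\eps\,,\qquad P(\F)\leq P(\E)+C_{\rm per}\Psi(|\eps|)\,.
\]
\end{defin}

A cluster is automatically connected in $A$ if $A$ is a ball in which $E_0,\dots,E_m$ all have positive measure. The property above is the local one of~\cite{PS}, and our sharpness statements refer to it. The formulation of~\cite{SP} is discussed in Remarks~\ref{balls} and~\ref{cube}.

\section{First step: adding balls and Wulff shapes}\label{secfirst}

We begin with a rough estimate, which will be used to correct negligible errors.

\begin{lemma}\label{rough}
Let $B\subseteq A$ be a ball of radius $r$, and assume $|G\cap B|,\,|B\setminus G|\geq\lambda r^N$. There are $c,\,C$, depending also on $\lambda$, such that for $|\eps|\leq cr^N$ some set $G'$ satisfies $G'\Delta G\comp B$, $|G'|_f=|G|_f+\eps$ and $P(G')\leq P(G)+C|\eps|^{\frac{N-1}N}$. If $\eps>0$, then $G'\supseteq G$.
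\end{lemma}
\begin{proof}
Let $\eps>0$. For $\rho\leq cr$, an average over $z$ gives a ball $B(z,\rho)\comp B$ with $|B(z,\rho)\setminus G|\geq c\rho^N$. Take $\rho=C\eps^{1/N}$, shrink the ball until $|B(z,\rho)\setminus G|_f=\eps$, and add it to $G$. If $\eps<0$, remove a ball in the same way.
\end{proof}

When $g=h\varphi$ we normalize $h$ to be $1$ at some point, so that $M^{-2}\leq h\leq M^2$ and $h$ has modulus $M^2\omega$. The point of the next lemma is that the oscillation of $h$ matters only at the scale $Rt$, and not at the scale $R$ of the added set.

\begin{lemma}\label{addW}
Let $g=h\varphi$, where $\varphi$ is the support function of $W$. Let $R,t>0$ satisfy $\omega(Rt)\leq t$, let $z+RW\subseteq A$, and set $v(\rho)=|(z+\rho W)\setminus G|$. Then, for a.e.\ $\rho\in(R/2,R)$,
\begin{equation}\label{addest}
P\big(G\cup(z+\rho W)\big)-P(G)\leq C_1\Big(\frac{v(\rho)}R+t\,v'(\rho)\Big)\,,
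\end{equation}
where $C_1=C_1(N,M)$. If $h\equiv1$, the left-hand side is at most $Nv(\rho)/\rho$ whenever $z+\rho W\subseteq A$.
\end{lemma}
\begin{proof}
By concavity $\omega(s)\leq t+s/R$. Hence the function $\tilde h(x)=\inf_{y\in A}\{h(y)+M^2|x-y|/R\}$ is $M^2/R$-Lipschitz and positive, and $h-M^2t\leq\tilde h\leq h$. Let $D=z+\rho W$ and $X(x)=\tilde h(x)(x-z)/\rho$. In $D$ we have $|\operatorname{div}X|\leq C/R$ and $X\cdot\nu\leq g(x,\nu)$ for all $\nu$. On $\partial D$ we have $X\cdot\nu_D=\tilde h\varphi(\nu_D)\geq g(x,\nu_D)-Ct$. For a.e.\ $\rho$, the divergence theorem in $D\setminus G$ gives
\[\begin{split}
P(G\cup D)-P(G)&=\int_{\partial D\setminus G}g(x,\nu_D)\,d\Hs-\int_{\partial^*G\cap D}g(x,\nu_G)\,d\Hs\\
&\leq\int_{D\setminus G}\operatorname{div}X\,dx+Ct\,\Hs(\partial D\setminus G)\,.
\end{split}\]
By the coarea formula $v'(\rho)=\int_{\partial D\setminus G}\varphi(\nu_D)\,d\Hs$, and~\eqref{addest} follows. If $h\equiv1$, there is no boundary error and $\operatorname{div}X=N/\rho$. This gives the last claim for a.e.\ $\rho$, and then for every $\rho$ by lower semicontinuity.
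\end{proof}

The following relaxation lemma, of a standard type, will allow us to assume that $g$ is convex. We include the proof because $g$ is only l.s.c.\ in $\nu$.

\begin{lemma}\label{relax}
Given a ball $B\subseteq A$, a set $G$ and $\lambda>0$, there is $G'$ with $G'\Delta G\comp B$, $|G'\Delta G|\leq\lambda$ and $P_g(G';B)\leq P_{\hat g}(G;B)+\lambda$.
\end{lemma}
\begin{proof}
Fix a small $\theta>0$ and a point $x\in\partial^*G\cap B$. Write $e=\nu_G(x)$, $H=\{y\cdot e<0\}$, $\varphi=g(x,\cdot)$, $W=W_x$ and $B_1=B(0,1)$. For $y\in\partial W$, the l.s.c.\ function $\varphi(\nu)-y\cdot\nu$ has minimum $0$ on $\Sp$. A minimum point is an outer normal at $y$ on which $\varphi=\hat\varphi$. Therefore $\varphi(\nu_W)=\hat\varphi(\nu_W)$ a.e.\ on $\partial W$.

Take $y_0\in\operatorname{int}W$ with $y_0\cdot e\geq\hat\varphi(e)-\theta$, and let $s=\theta/(4M)$. Cover the disc $\partial H\cap\overline B(0,1-\theta)$ with finitely many sets $p+s(\operatorname{int}W-y_0)$, with $p$ in the disc, and call $D\comp B_1$ their union. Since $D\subseteq\{y\cdot e\leq s\theta\}$, repeated use of the last claim of Lemma~\ref{addW} gives
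\[
\int_{\partial^*D\setminus H}\varphi(\nu_D)\,d\Hs\leq P_{\hat\varphi}(H\cup D;B_1)\leq P_{\hat\varphi}(H;B_1)+C\theta\,.
\]
As $r\to0$, the sets $G_r=(G-x)/r$ converge to $H$ in $L^1_{\rm loc}$, and their perimeter measures converge weakly*. By Fubini's theorem there are translates $D_r=D+a_r$, with $a_r\to0$, such that $\Hs(\partial D_r\cap\partial^*G_r)=0$ and the part of $(\partial D\cap H)+a_r$ on which $G_r$ does not have density $1$ has measure $o(1)$. Moreover $\Hs(\partial^*G_r\cap B_1\setminus D_r)\leq C\theta+o(1)$. Using~\eqref{hyp} and the lower semicontinuity of $P_{\hat\varphi}$, for all small $r$ we get
\[
P_g\big(G\cup(x+rD_r);B(x,r)\big)\leq(1+C\theta)P_{\hat g}\big(G;B(x,r)\big)\,.
\]
We may also require $r\leq\theta$ and $r^{N-1}\leq C\Hs(\partial^*G\cap B(x,r))$. By the Vitali--Besicovitch theorem, finitely many disjoint such balls, compactly contained in $B$, cover $\partial^*G\cap B$ up to measure $\theta$. Modify $G$ in each of them. The total volume added is at most $C\theta\Hs(\partial^*G\cap B)$, and the claim follows for $\theta$ small.
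\end{proof}

\section{Second step: a single interface}\label{secsecond}

This section is devoted to the following estimate. Notice that no bound on the perimeter of $E$ is involved.

\begin{prop}\label{single}
There is $\eta=\eta(N,M)>0$ with the following property. Let the caps of $g$ be bounded by $V$, and let $B=B(x,r)\subseteq A$ with $\omega(r)\leq\eta$. For some $e\in\Sp$, set $H=\{y:(y-x)\cdot e<0\}$ and $B^\pm=B(x\pm re/4,r/16)$, and assume that
\[
|(E\Delta H)\cap B|\leq\eta r^N\,,\qquad|B^-\setminus E|=|B^+\cap E|=0\,.
\]
Then for each $|\eps|\leq\eta r^N$ there is a set $F$ with
\[
F\Delta E\comp B\,,\qquad|F|_f=|E|_f+\eps\,,\qquad P(F)\leq P(E)+C\Big(\Psi(|\eps|)+\frac{|\eps|}r\Big)\,.
\]
\end{prop}

We start with some reductions. We take $x=0$. We may assume $\eps>0$, up to replacing $E$ by its complement and $g(x,\nu)$ by $g(x,-\nu)$. We may also assume that $g$ is convex in $\nu$. Indeed, $\hat g\leq g$ has the same Wulff shapes as $g$, and it is a product if $g$ is. If $F$ works for $\hat g$, then $F$ and its complement both fill a fixed fraction of $B$. We can therefore apply Lemma~\ref{relax} to $F$, and then restore the volume with Lemma~\ref{rough} at an arbitrarily small cost.

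Next, we associate two parameters $t$ and $R$ with $\eps$. Let $\delta_0$ realize the infimum in~\eqref{defPsi} up to a factor $2$, let $K=K(N,M)$ be a large constant, and set
\[
t=\omega(\delta_0)\,,\qquad\frac1R=K\bigg(\frac t{\delta_0}+\Big(\frac{V(t)}\eps\Big)^{\frac1N}+\frac1r\bigg)\,.
\]
Then
\begin{equation}\label{param}
\omega(Rt)\leq t\,,\qquad(KR)^NV(t)\leq\eps\,,\qquad KR\leq r\,,\qquad\frac\eps R\leq2K\Big(\Psi(\eps)+\frac\eps r\Big)\,.
\end{equation}
So we have to add the volume $\eps$ at a cost $C\eps/R$. If $R^N\leq K\eps$, this is done by Lemma~\ref{rough} in $B(0,r/2)$. The case to consider is then
\begin{equation}\label{Rlarge}
R^N>K\eps\,.
\end{equation}
In this case $ct^N\leq V(t)\leq K^{-N-1}$, so $t$ is as small as we wish.

Case~(a) rests on the following geometric lemma. The set $Z$ is the barrier mentioned in the introduction.

\begin{lemma}\label{barrier}
There are $q,t_0\in(0,1)$, depending only on $N$ and $M$, with the following property. Let $W$ be a convex body with $B(0,1/M)\subseteq W\subseteq\overline B(0,M)$, and let $0<t\leq t_0$. There is a set $Z$, with $0\in Z\subseteq2W$, such that, if a measurable set $Y$ and a number $\mu\geq0$ satisfy
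\[
\big|Y\cap\big(z+(1-jt)W\big)\big|\leq q^j\mu\qquad\text{for all $z\in Z$ and all integers $1\leq j\leq\tfrac1{4t}$}\,,
\]
then $|Y\cap(z+W)|\leq CV_W(t)+\mu/2$ for all $z\in Z$.
\end{lemma}
\begin{proof}
For an integer $k\geq0$, let $Z_k$ be the set of the points $z$ for which there is a convex body $S=-S$ with
\begin{equation}\label{defZ}
z+S\subseteq(1+kt)W\,,\qquad|S|\geq(2^kt)^N\,,
\end{equation}
and let $Z=\bigcup_kZ_k$. If $Z_k\neq\emptyset$ then $2^kt\leq C(1+kt)$, so $k\leq C\log(2/t)$. Hence, if $t_0$ is small, $kt\leq1/4$ whenever $Z_k\neq\emptyset$, and $0\in Z_0$. In particular $0\in Z\subseteq2W$.

Fix $z\in Z$, let $k$ be the least index with $z\in Z_k$, and write $\rho=1+kt$. Take $S$ as in~\eqref{defZ}, shrunk so that $|S|=(2^kt)^N$, and let $\|\cdot\|_S$ be the norm with unit ball $S$.

\step{I}{The estimate $|S|\leq CV_W(t)$.}
This is clear if $k=0$. If $k\geq1$, then $z\notin(\rho-2t)W$. Otherwise $z+S/2=\frac12z+\frac12(z+S)$ would be contained in $(\rho-t)W$, and $z$ would belong to $Z_{k-1}$. So, calling $\varphi$ the support function of $W$, there is $\nu\in\Sp$ with $z\cdot\nu>(\rho-2t)\varphi(\nu)$. For every $s\in S$ we get
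\[
(z+s)\cdot\nu=2z\cdot\nu-(z-s)\cdot\nu\geq(\rho-4t)\varphi(\nu)\,.
\]
Thus $(z+S)/\rho\subseteq\Cp(W,\nu,4Mt)$, and the estimate follows from~\eqref{doubling}.

\step{II}{Points far from $z/\rho$ lie deep inside another translate.}
Set $y=z/\rho\in W$ and, for $j\geq1$,
\[
W_j=\big\{x\in W:\ 2^{N(j+2)}<\|x-y\|_S\leq2^{N(j+3)}\big\}\,.
\]
We claim that
\begin{equation}\label{deep}
|Y\cap(z+x+S/3)|\leq q^j\mu\qquad\forall\,x\in W_j\,.
\end{equation}
Let $p=z+x$ and $v=x-y$. The convex set $(\rho+1)W$ contains $p+S$, as well as the points $p-v=(\rho+1)y$ and $p+v=(\rho-1)y+2x$. Hence it contains $p+T$, where $T=\frac12(S+[-v,v])$. Every chord of $S$ parallel to $v$ has length at most $2|v|/\|v\|_S$, and adding the segment lengthens it by $2|v|$. Therefore
\[
|T|\geq2^{-N}\|v\|_S\,|S|\geq2^{N(j+1)}|S|\,.
\]
Let $\theta=(\rho+jt)/(\rho+1)\geq1/2$ and $z'=\theta p$. Then $z'+\theta T\subseteq(1+(k+j)t)W$ and $|\theta T|\geq(2^{k+j}t)^N$, that is, $z'\in Z_{k+j}$. In particular $(k+j)t\leq1/4$, so $1-\theta=(1-jt)/(\rho+1)\geq1/3$. Consequently
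\[
p+S/3\subseteq z'+(1-\theta)(p+S)\subseteq z'+(1-jt)W\,,
\]
which proves~\eqref{deep}.

\step{III}{Conclusion.}
A maximal subset of $W_j$ which is $1/3$-separated for $\|\cdot\|_S$ has at most $(7\cdot2^{N(j+3)})^N$ points. The translates of $S/3$ centered at these points cover $W_j$. The rest of $W$ lies in $y+2^{3N}S$. So
\[
|Y\cap(z+W)|\leq2^{3N^2}|S|+\mu\sum_{j\geq1}\big(7\cdot2^{N(j+3)}\big)^Nq^j\,,
\]
and we choose $q$ so small that the series is at most $1/2$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{single} in case~{\rm(a)}]
Let $W$ be the Wulff shape of $\varphi$.

\step{I}{It is enough to add half of the missing volume.}
Let $E\subseteq E'\subseteq E\cup B(0,r/2)$ with $\eps'=\eps-|E'\setminus E|_f>0$, and let now $t,\,R$ be the parameters associated with $\eps'$. We will find a set $G$ with
\begin{equation}\label{half}
E'\subseteq G\subseteq E\cup B(0,r/2)\,,\qquad\frac{\eps'}2\leq|G\setminus E'|_f\leq\eps'\,,\qquad P(G)\leq P(E')+\frac{C\eps'}R\,.
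\end{equation}
Starting from $E$ and iterating, we obtain an increasing sequence of sets, whose union $F$ has the right volume. By lower semicontinuity, \eqref{param} and~\eqref{propPsi},
\[
P(F)-P(E)\leq C\sum_{k\geq0}\Big(\Psi(2^{-k}\eps)+\frac{2^{-k}\eps}r\Big)\leq C\Big(\Psi(\eps)+\frac\eps r\Big)\,.
\]
As noticed above, in proving~\eqref{half} we may assume $R^N>K\eps'$, and then $t\leq t_0$.

\step{II}{A minimization problem.}
Define $L$ by $\exp(1-L/C_1)=q$. By compactness and lower semicontinuity, there is a set $G$ minimizing $P(G)-L|G\setminus E'|/R$ under the constraints $E'\subseteq G\subseteq E\cup B(0,r/2)$ and $|G\setminus E'|_f\leq\eps'$. Comparison with $E'$ gives the last inequality of~\eqref{half}. Assume by contradiction that $|G\setminus E'|_f<\eps'/2$, and set $\mu_0=\eps'/(2M)$.

Suppose that $z+RW\subseteq B(0,r/2)$, and that the function $v(\rho)=|(z+\rho W)\setminus G|$ satisfies $v(R)\leq\mu_0$. Then $G\cup(z+\rho W)$ is admissible for all $\rho\leq R$. Minimality and~\eqref{addest} give $Rt\,v'\geq(L/C_1-1)v$ a.e.\ in $(R/2,R)$. Integrating,
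\begin{equation}\label{decay}
v\big((1-jt)R\big)\leq q^jv(R)\qquad\text{for }1\leq j\leq\tfrac1{4t}\,.
\end{equation}

\step{III}{Sliding the barrier.}
Let $Z$ be given by Lemma~\ref{barrier}. For $a\in B(0,3r/8)$ define
\[
\mu(a)=\sup_{z\in Z}\big|(a+Rz+RW)\setminus G\big|\,.
\]
For $K$ large, all the sets $a+Rz+RW$ lie in $B(a,r/32)\subseteq B(0,r/2)$. The function $\mu$ is Lipschitz, and it vanishes at the center of $B^-$. If $\mu(a)\leq\mu_0$, then by~\eqref{decay} the lemma applies to $Y=((B\setminus G)-a)/R$, and gives $\mu(a)\leq CR^NV(t)+\mu(a)/2$. By~\eqref{param}, this implies $\mu(a)\leq\mu_0/2$ if $K$ is large. By continuity, $\mu\leq\mu_0/2$ in the whole of $B(0,3r/8)$.

On the other hand, $|G\cap B^+|\leq M\eta r^N$. If $\eta$ is small, an average over $a\in B(re/4,r/32)$ gives a point with
\[
\mu(a)\geq|(a+RW)\setminus G|\geq\tfrac12R^N|W|\geq cK\eps'\,.
\]
This is a contradiction for $K$ large, and~\eqref{half} is proved.
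\end{proof}

\begin{proof}[Proof of Proposition~\ref{single} in case~{\rm(b)}]
We assume~\eqref{Rlarge}. Let $\sigma$ be the restriction of $\Hs$ to $\partial^*E$, and write $\nu=\nu_E$ and $\varphi=g(0,\cdot)$. Choose $\xi\in W_0$ with $\xi\cdot e=\varphi(e)$, and set
\[
\tau=\varphi(\nu)-\xi\cdot\nu\geq(\xi\cdot\nu)^-\,.
\]
We use a small constant $\gamma=\gamma(N,M)$, and we take $\eta\leq\gamma^{N+6}$. Dependence on $\gamma$ is displayed.

\step{I}{Reduction to the validity of~\eqref{excess}.}
Choose $\rho\in(3r/4,7r/8)$ such that, with $B_\rho=B(0,\rho)$, we have $\sigma(\partial B_\rho)=0$ and the traces of $E$ and $H$ on $\partial B_\rho$ differ on a set of measure at most $8\eta r^{N-1}$. By the divergence theorem,
\[
\Big|\int_{B_\rho}\xi\cdot\nu\,d\sigma-P_\varphi(H;B_\rho)\Big|\leq C\eta r^{N-1}\,.
\]
Since $|g-\varphi|\leq M^2\eta\varphi$ in $B$, replacing $E$ by $H$ in $B_\rho$ lowers the perimeter by at least $\frac12\int_{B_\rho}\tau\,d\sigma-C\eta r^{N-1}$. By Lemma~\ref{rough} we can then reach the volume $|E|_f+\eps$ at a cost of at most $C\sqrt\eta\,r^{N-1}$. So either we obtain $F$ with $P(F)\leq P(E)$, and the proof is over, or
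\begin{equation}\label{excess}
\int_{B_\rho}\tau\,d\sigma\leq C\sqrt\eta\,r^{N-1}\leq C\gamma^3r^{N-1}\,,\qquad\text{and hence}\qquad\sigma(B_\rho)\leq Cr^{N-1}\,.
\end{equation}

\step{II}{The deformations.}
Fix $0\leq\chi\in{\rm C}^\infty_c(B(0,r/2))$ with $\chi\leq1$, $\chi=1$ on $B(0,r/4)$ and $|\nabla\chi|\leq C/r$. Fix also $0\leq\psi\in{\rm C}_c^\infty((-1,1)^N)$ whose integer translates add up to $1$. Given $0<\ell\leq r/(8\sqrt N)$ and $z\in\ell\Z^N$, let
\[
Q_z=z+(-\ell,\ell)^N\,,\qquad\psi_z(x)=\chi(x)\,\psi\Big(\frac{x-z}\ell\Big)\,.
\]
We keep only the $z$ with $\psi_z\not\equiv0$. Then the cubes $Q_z$ lie in $B_\rho$ and have bounded overlap, and $\sum\psi_z=\chi$. We consider the functions $u=\delta\sum s_z\psi_z$ with $|s_z|\leq1$. They satisfy $|u|\leq\delta$ and $2M|\nabla u|\leq C_2\delta/\ell$, with $C_2=C_2(N,M)$.

Let $d=\sup_{x\in B}D_{W_x}(t)$. Since $t$ is small, $d\geq t$. We choose
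\begin{equation}\label{elldelta}
\ell=\min\bigg\{\Big(\frac{C_2\,\eps\,d}{\gamma^{N+1}t}\Big)^{\frac1N},\ \frac r{8\sqrt N}\bigg\}\,,\qquad\delta=\frac\eps{\gamma^{N+1}\ell^{N-1}}\,.
\end{equation}
If the minimum is the first number, then $C_2\delta/\ell=t/d\leq1$. Otherwise $C_2\delta/\ell\leq C\delta/r\leq C\gamma\leq1$. In both cases $\Phi_u(x)=x+u(x)\xi$ is a diffeomorphism, equal to the identity outside $B(0,r/2)$. Moreover, \eqref{param} and~(b) give $\eps\geq R^Ntd^{N-1}$, so $\delta\geq c\,\eps^{1/N}(t/d)^{(N-1)/N}\geq cRt$. Since $\omega(s)\leq t+s/R$, we deduce
\begin{equation}\label{errors}
t+\omega(M\delta)+\frac\delta r\leq C\,\frac\delta R\,.
\end{equation}

The cofactor matrix of $D\Phi_u$ maps $\nu$ to $\nu+p$, where $p=(\xi\cdot\nabla u)\nu-(\xi\cdot\nu)\nabla u$ and $|p|\leq C_2\delta/\ell$. Thus
\[
P(\Phi_u(E))=\int g(\Phi_u(x),\nu+p)\,d\sigma\,.
\]
Let $\zeta(x)\in W_x$ be a Borel choice of a point with $\zeta\cdot\nu=g(x,\nu)$. If $y\in W_x$ and $s=(\zeta-y)\cdot\nu$, then by convexity $|y-\zeta|\leq d\max\{1,s/t\}$. Hence, when $|p|\leq t/d$,
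\[
g(x,\nu+p)-g(x,\nu)-\zeta\cdot p=\max_{y\in W_x}(y-\zeta)\cdot(\nu+p)\leq\sup_{s\geq0}\big(\max\{t,s\}-s\big)=t\,.
\]
In the second case of~\eqref{elldelta}, the same quantity is at most $2M|p|\leq C\delta/r$. So~\eqref{errors} gives
\begin{equation}\label{perest}
P(\Phi_u(E))-P(E)\leq\Lambda(u)+C\,\frac\delta R\,\sigma(\operatorname{spt}u)\,,\qquad\text{where}\quad\Lambda(u)=\int\zeta\cdot p\,d\sigma\,.
\end{equation}
The functional $\Lambda$ is linear, and $|\Lambda(u)|\leq C\int|\nabla u|\,d\sigma$.

Concerning the volume, we have
\[
J(u):=|\Phi_u(E)|_f-|E|_f=\int(\xi\cdot\nu)\int_0^{u(x)}f(x+s\xi)\,ds\,d\sigma(x)\,.
\]
For smooth $f$ this follows by differentiating along $\Phi_{\lambda u}$, $0\leq\lambda\leq1$, because $\xi\cdot p=0$. It extends to bounded Borel $f$, since both sides are integrals of $f$ with respect to finite signed measures. In particular $J$ is continuous in the $s_z$, and $J(u)=\int u\,(\xi\cdot\nu)f_u\,d\sigma$ for some function $f_u$ with values in $[1/M,M]$. Notice that
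\begin{equation}\label{volest}
(\xi\cdot\nu)f_u\geq\frac{\xi\cdot\nu}M-M\tau\,.
\end{equation}

\step{III}{The good cubes.}
Set $a_z=\int\psi_z\,\xi\cdot\nu\,d\sigma=\int_E\xi\cdot\nabla\psi_z\,dx$. We call $z$ \emph{good} if
\[
a_z\geq\gamma\sigma(Q_z)>0\,,\qquad\int_{Q_z}\tau\,d\sigma\leq\gamma^2\sigma(Q_z)\,.
\]
Since $\nabla\psi_z$ has zero integral, $|a_z|\leq C\ell^{-1}\min\{|Q_z\cap E|,|Q_z\setminus E|\}$. By the relative isoperimetric inequality, this is at most $C\min\{\ell^{N-1},\ell^{-1}\sigma(Q_z)^{N/(N-1)}\}$. So, for every good $z$,
\begin{equation}\label{goodsize}
c(\gamma\ell)^{N-1}\leq\sigma(Q_z)\leq C\ell^{N-1}/\gamma\,.
\end{equation}
If $z$ is not good, then $a_z\leq\gamma\sigma(Q_z)+M\gamma^{-2}\int_{Q_z}\tau\,d\sigma$. Moreover,
\[
\sum_za_z=\int_E\xi\cdot\nabla\chi\,dx\geq\varphi(e)\int_{\partial H}\chi\,d\Hs-C\eta r^{N-1}\geq cr^{N-1}\,.
\]
Let $w$ be the sum of the $\psi_z$ over the good $z$. By~\eqref{excess} and the inequality $|\xi\cdot\nu|\leq\xi\cdot\nu+2\tau$, for $\gamma$ small we obtain
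\begin{equation}\label{goodbad}
\int(\chi-w)|\xi\cdot\nu|\,d\sigma\leq C\gamma r^{N-1}\,,\qquad\int w\,\xi\cdot\nu\,d\sigma\geq cr^{N-1}\,.
\end{equation}

\step{IV}{Selection of the competitor.}
Let $L=L(N,M)$ be large. Assume first that $\Lambda(\delta\psi_z)\leq L\delta\sigma(Q_z)/R$ for some good $z$. By~\eqref{volest}, \eqref{goodsize} and~\eqref{elldelta}, for $\gamma$ small,
\[
J(\delta\psi_z)\geq\frac{\gamma\delta\sigma(Q_z)}{2M}\geq c\gamma^N\delta\ell^{N-1}\geq\eps\,.
\]
Hence $J(u)=\eps$ for $u=s\delta\psi_z$ with some $s\in[0,1]$. By~\eqref{perest} and~\eqref{goodsize}, the set $F=\Phi_u(E)$ satisfies $P(F)-P(E)\leq CL\gamma^{-N-2}\eps/R$, as required.

If there is no such $z$, we add up over the good cubes, and~\eqref{goodbad} gives $\Lambda(\delta w)\geq cL\delta r^{N-1}/R$. For $|s|\leq1/2$, consider
\[
u_s=\delta(\chi-w)+s\delta w=\delta\chi-(1-s)\delta w\,.
\]
By~\eqref{volest}, \eqref{excess} and~\eqref{goodbad}, for $\gamma$ small we have $J(u_{-1/2})<0$ and $J(u_{1/2})\geq c\delta r^{N-1}\geq\eps$. So $J(u_s)=\eps$ for some $s$, and we set $F=\Phi_{u_s}(E)$. Since $|\Lambda(\delta\chi)|\leq C\delta r^{N-2}$, estimate~\eqref{perest} gives
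\[
P(F)-P(E)\leq(C-cL)\,\frac\delta R\,r^{N-1}\,,
\]
which is negative for $L$ large. This concludes the proof.
\end{proof}

\section{Third step: removing the infiltrations}\label{secthird}

To use Proposition~\ref{single} for a cluster, we need balls which meet only two chambers. Infiltration lemmas are classical, see~\cite{Leo,Mag}. The way of handling a density which is not even comes from~\cite{SP}, and the following is a version with a controlled radius of the lemma proved there.

\begin{lemma}\label{infil}
There is $\eta_1=\eta_1(N,M)>0$ with the following property. Let $B(x,r)\subseteq A$ and $|B(x,r)\setminus(E_i\cup E_j)|\leq\eta_1r^N$. If $i\neq j$, assume that $j\neq0$ and that
\begin{equation}\label{cond}
i=0\,,\qquad\text{or $i$ is not adjacent to $0$}\,,\qquad\text{or $g$ is even in $\nu$}\,.
\end{equation}
Then there is $\rho\in(r/2,r)$ such that assigning the set $I=B(x,\rho)\setminus(E_i\cup E_j)$ to a suitable one of $E_i$ and $E_j$ lowers $P(\E)$ by at least $c|I|^{\frac{N-1}N}$.
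\end{lemma}
\begin{proof}
Let $v(\rho)=|B(x,\rho)\setminus(E_i\cup E_j)|$. We may assume $v>0$ on $(r/2,r)$. Let $\lambda=\lambda(N,M)$ be small, and take $\eta_1<(\lambda/2N)^N$. Then $v'\leq\lambda v^{(N-1)/N}$ on a subset of $(r/2,r)$ of positive measure, since otherwise $v(r)^{1/N}\geq\lambda r/2N$. Take a generic $\rho$ in this subset.

Call $a_i$ and $a_j$ the areas of the interfaces of $I$ with $E_i$ and with $E_j$ inside the ball, with the convention that $a_j=0$ if $i=j$. By the isoperimetric inequality $a_i+a_j\geq cv^{(N-1)/N}$. Let $b_i$ and $b_j$ be the gains in perimeter obtained by assigning $I$ to $E_i$ and to $E_j$. We have
\[
b_i\geq a_i/M-Ma_j-Mv'\,,
\]
which is enough if $i=j$. If $i\neq j$, our assumptions ensure that assigning $I$ to $E_j$ does not change the weight of the interface between $I$ and $E_i$. Hence $b_j\geq a_j/M-Mv'$. So $b_i+2M^2b_j\geq(a_i+a_j)/M-3M^3v'\geq cv^{(N-1)/N}$, and one of the two choices works.
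\end{proof}

\section{Proof of the main result}\label{secproof}

\begin{proof}[Proof of Theorem~\ref{main}]
Here the constants may depend also on $m$. Choose a spanning tree of the adjacency graph made of shortest paths to $0$. Each of its $m$ edges can be written as $(i,j)$, where $j\neq0$ and either $i=0$ or $i$ is not adjacent to $0$. For each edge pick a point $x\in\partial^*E_i\cap\partial^*E_j\cap A$, these points being distinct. Let $e=\nu_{E_j}(x)$ and $H=\{y:(y-x)\cdot e<0\}$.

Let $\lambda>0$ be small, depending only on $N,\,m,\,M,\,\omega$ and $V$. By the blow-up theorem there is $r\leq1$, with $\omega(r)\leq\eta$, such that the balls $B(x,2r)$ are disjoint and compactly contained in $A$, and in each of them
\begin{equation}\label{flat}
\big|B(x,2r)\cap\big((E_j\Delta H)\cup(E_i\Delta H^c)\big)\big|<\lambda r^N\,.
\end{equation}
For each edge we apply Lemma~\ref{infil} three times: with the indices $(i,j)$ in $B(x,2r)$, then with $(j,j)$ in $B(x-re/4,r/8)$, and finally with $(i,i)$ in $B(x+re/4,r/8)$. Let $\E'$ be the resulting cluster, and let $v\leq C\lambda r^N$ be the sum of the measures of the reassigned sets. Then
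\[
P(\E')\leq P(\E)-cv^{\frac{N-1}N}\,,\qquad\big||\E'|_f-|\E|_f\big|\leq Cv\,.
\]
Each ball $B(x,r)$ is contained in $E_i'\cup E_j'$. In this ball, the perimeter of the cluster is that of the set $E_j'$, with density $g$ if $i=0$ and $g^s$ otherwise. For $\lambda$ small, $E_j'$ satisfies there the assumptions of Proposition~\ref{single}.

Let now $\eps\in\R^m$ with $|\eps|<\bar\eps=\lambda r^N$, and set $\eps'=\eps+|\E|_f-|\E'|_f$. For each index $k\neq0$, we move from the parent of $k$ in the tree to $k$ the signed volume $\sum_l\eps'_l$, where $l$ ranges over $k$ and its descendants. These volumes have size at most $C(|\eps|+v)\leq\eta r^N$, so Proposition~\ref{single} performs each transfer inside the ball of the corresponding edge. We obtain a cluster $\F$ with $|\F|_f=|\E|_f+\eps$ and, by subadditivity,
\[
P(\F)-P(\E)\leq C\Big(\Psi(|\eps|)+\frac{|\eps|}r\Big)+C\Big(\Psi(v)+\frac vr\Big)-cv^{\frac{N-1}N}\,.
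\]
By~\eqref{propPsi}, and since $v^{1/N}/r\leq C\lambda^{1/N}$, the last two terms have a nonpositive sum if $\lambda$ is small. Since $|\eps|\leq\Psi(|\eps|)/\Psi(1)$, the $\eps-\Psi(\eps)$ property follows.

The only facts about $\E$ that we used are~\eqref{flat} and~\eqref{cond}. The first is an open condition in $L^1(A)$, and the second is automatic if $m=1$ or if $g$ is even. This gives the claimed uniformity.
\end{proof}

\begin{remark}\label{balls}
The cluster has been modified only in $m$ balls. They do not depend on $\eps$, their radius is arbitrarily small, and their centers are arbitrary points of the chosen interfaces. Given two such families with distinct centers, any sufficiently small ball misses one of them. So we also obtain the property in the form of~\cite{SP}, where the modification has to avoid a prescribed small ball.
\end{remark}

\begin{proof}[Proof of Corollary~\ref{holder}]
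If $V(t)=Ct^\kappa$, the choice $\delta=\eps^{1/(\kappa\alpha+N(1-\alpha))}$ in~\eqref{defPsi} gives $\Psi(\eps)\leq C\eps^{\beta(\alpha,\kappa)}$ for $\eps\leq1$. This proves~(i).

In case~(ii), let $\varphi$ be $g(x,\cdot)$ or $g^s(x,\cdot)$, and let $W$ be its Wulff shape. We have
\[
\varphi(\nu+p)+\varphi(\nu-p)-2\varphi(\nu)\leq C|p|^{1+\gamma}\qquad\forall\,\nu\in\Sp,\ p\in\R^N\,.
\]
The same inequality holds for $\hat\varphi$. Indeed, $\hat\varphi(\nu)$ is the infimum of $\sum\lambda_k\varphi(\nu_k)$ over the decompositions $\nu=\sum\lambda_k\nu_k$ with $\lambda_k>0$ and $|\nu_k|=1$. For each of them $\lambda=\sum\lambda_k\geq1$, and we can write $\nu\pm p=\sum\lambda_k(\nu_k\pm p/\lambda)$. So, for $y,y'\in\Cp(W,\nu,t)$,
\[
(y-y')\cdot p=y\cdot(\nu+p)+y'\cdot(\nu-p)-(y+y')\cdot\nu\leq C|p|^{1+\gamma}+2t\,.
\]
Taking $|p|=t^{1/(1+\gamma)}$ we find $D_W(t)\leq Ct^{\gamma/(1+\gamma)}$. Hence~(b) holds with $V(t)=Ct^\kappa$.
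\end{proof}

\section{Optimality}\label{secsharp}

\begin{proof}[Proof of Theorem~\ref{sharp}]
We start with~(i), in coordinates such that $e=e_N$. Let $\xi\in W$ satisfy $\xi\cdot e=\varphi(e)$. The flux of $\xi$ through $\partial^*F$ equals its flux through $\partial H$, which is $P(H)$. Therefore
\begin{equation}\label{calib}
\Delta:=P(F)-P(H)=\int_{\partial^*F}\Big(\varphi(\nu_F)-\xi\cdot\nu_F+\omega(|x_N|)\varphi(\nu_F)\Big)\,d\Hs\,,
\end{equation}
where $\varphi(\nu)-\xi\cdot\nu\geq0$. Fix $\delta>0$, and set $t=\omega(\delta)$, $G=F\cap\{x_N>\delta\}$ and $\Sigma=\partial^*F\cap\{x_N>\delta\}$. By concavity $\min\{s,\delta\}\leq\delta\omega(s)/t$. So~\eqref{calib}, together with the divergence theorem for the field $\min\{x_N^+,\delta\}e_N$, gives
\begin{equation}\label{low1}
|F\cap\{0<x_N<\delta\}|\leq C\,\frac\delta t\,\Delta\,,\qquad\Hs(\Sigma)\leq\frac Ct\,\Delta\,.
\end{equation}
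Let $\psi$ be the support function of $\Cp(W,e,t)-\xi$. Then $\psi(\nu)\leq\varphi(\nu)-\xi\cdot\nu$ and $\psi(-e)\leq t$. The boundary of $G$ consists of $\Sigma$ and of a flat base with normal $-e$, whose area is at most $\Hs(\Sigma)$. As in Winterbottom's construction~\cite{Win,KS}, we apply the Wulff inequality~\eqref{wulff} with the truncated body, and we get
\begin{equation}\label{low2}
NV(t)^{\frac1N}|G|^{\frac{N-1}N}\leq\int_\Sigma\big(\varphi(\nu_F)-\xi\cdot\nu_F\big)\,d\Hs+t\,\Hs(\Sigma)\leq C\Delta\,.
\end{equation}
One of the two volumes in~\eqref{low1} and~\eqref{low2} is at least $\eps/2$, so
\[
\Delta\geq c\min\bigg\{\frac{\omega(\delta)}\delta\,\eps,\ V(\omega(\delta))^{\frac1N}\eps^{\frac{N-1}N}\bigg\}\,.
\]
Both terms are continuous in $\delta$. The first is the larger for small $\delta$ and the smaller for large $\delta$. Choosing $\delta$ so that they coincide, we get $\Delta\geq c\Psi(\eps)$. For the last claim of~(i), choose first $\delta$ so that the two terms coincide for $V=V_W$, and then $e$ so that $|\Cp(W,e,\omega(\delta))|\geq V_W(\omega(\delta))/2$.

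To prove~(ii), let $A$ be the union of $m$ disjoint balls $B_1,\dots,B_m$ centered on $\partial H$. In $B_1$ set $E_1=H$ and $E_2=H^c$. In $B_k$, for $k\geq2$, set $E_k=H$ and $E_0=H^c$. This cluster is connected in $A$. In each ball, each of the $m+1$ sets in~\eqref{percl} is empty, full, or one of the half-spaces $H,\,H^c$, so by~\eqref{calib} it minimizes the perimeter under compact perturbations. Hence $\Delta=P(\F)-P(\E)$ is a sum of nonnegative terms. In particular, the area of $\partial^*F_1\setminus B_1$, and that of $\partial^*F_i\cap B_1$ for $i\notin\{1,2\}$, are at most $C\Delta$.

If $|F_1\setminus B_1|\geq\eps/2$, the isoperimetric inequality gives $\Delta\geq c\eps^{(N-1)/N}\geq c\Psi(\eps)$. Otherwise $|B_1\cap F_1\setminus H|\geq\eps/2$, and by the area bound $P_{g^s}(F_1;B_1)-P_{g^s}(H;B_1)\leq C\Delta$. We conclude by applying~(i) to $\varphi^s$, which is the support function of $(W-W)/2$.
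\end{proof}

\begin{remark}\label{cube}
Without assumptions on the caps, the exponent $\beta$ in~\eqref{oldbeta} is optimal even for bounded sets and with no restriction on the competitors, hence also in the sense of~\cite{SP}. Take $f\equiv1$, $Q=[-1,1]^N$, $\varphi(\nu)=\sum|\nu_i|$ and $g=(1+\omega(\dist(x,Q)))\varphi$, with $\omega(s)=\min\{s,1\}^\alpha$. Suppose that $|F|=|Q|+\eps$ with $0<\eps\leq1$, and that $\Delta=P(F)-P(Q)\leq\lambda\eps^\beta$ for a small $\lambda$.

By~\eqref{wulff}, $\int_{\partial^*F}\omega(\dist(x,Q))\,d\Hs\leq\Delta$. By symmetry we may assume $|F\cap\{x_N>1\}|\geq\eps/2N$. Let $v(\delta)=|F\cap\{x_N>1+\delta\}|$. By~\eqref{wulff} again, for a.e.\ $\delta$,
\[
\int_{\partial^*F\cap\{x_N>1+\delta\}}\big(\varphi(\nu_F)-e_N\cdot\nu_F\big)\,d\Hs=P_\varphi(F)-P_\varphi\big(F\cap\{x_N<1+\delta\}\big)\leq\Delta+Nv(\delta)\,.
\]
Arguing as for~\eqref{low1} and~\eqref{low2}, for $0<\delta\leq1$ we obtain
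\[
\frac\eps{2N}\leq\delta^{1-\alpha}\Delta+v(\delta)\,,\qquad\delta^{\frac\alpha N}v(\delta)^{\frac{N-1}N}\leq C\big(\Delta+v(\delta)\big)\,.
\]
Define $\delta_0$ by $\delta_0^{\alpha+N(1-\alpha)}=\eps$, so that $\eps^\beta\leq\delta_0^\alpha$. On $[\delta_0,1]$ the continuous function $u=v/\delta^\alpha$ satisfies $u^{(N-1)/N}\leq C(\lambda+u)$, and $u(1)\leq C\Delta^{N/(N-1)}$ is small. So $u$ stays small on the whole interval, and the term $Cv(\delta_0)$ in the second inequality can be absorbed. This gives $v(\delta_0)\leq C\lambda\eps$, which contradicts the first inequality because $\delta_0^{1-\alpha}\Delta\leq\lambda\eps$.
\end{remark}

The remaining examples use Wulff shapes obtained by attaching cones to the closed unit ball $U$.

\begin{lemma}\label{cones}
Let $p_k$ be finitely or countably many points with $|p_k|^2\leq1+a_k^2$, where $a_k>0$ and $\sum a_k<\infty$. Assume that the sets $\{\nu\in\Sp:p_k\cdot\nu>1\}$ are pairwise disjoint. Then the closed convex hull $W$ of $U$ and of the points $p_k$ satisfies $V_W(t)\leq C(N)(1+\sum a_k)\,t^{N/2}$ for $t\leq1$.
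\end{lemma}
\begin{proof}
By the separation theorem, each segment $[p_k,p_l]$ with $k\neq l$ meets $U$. So, in a convex combination involving both $p_k$ and $p_l$, one of them can be replaced by a point of $U$. It follows that, up to a null set, $W$ is the union of the sets $U_k=\operatorname{conv}(U\cup\{p_k\})$.

The part of $\Cp(W,\nu,t)$ inside $U$ has volume at most $Ct^{(N+1)/2}$. Let $y=(1-\lambda)y_0+\lambda p_k$, with $y_0\in U$, be a point of the cap. Comparing it with $(1-\lambda)\nu+\lambda p_k\in W$, we find $(1-\lambda)(1-y_0\cdot\nu)\leq t$. Since $|y_0-\nu|^2\leq2(1-y_0\cdot\nu)$, the point $y$ is within $\sqrt{2t}$ of the segment $[\nu,p_k]$. Moreover $U_k\setminus U\subseteq\overline B(p_k,a_k)$, and the cap lies in a slab of width $t$. So the part of the cap in $U_k\setminus U$ has volume at most $Ca_kt^{(N-2)/2}\,t$, and it remains to add up over $k$.
\end{proof}

\begin{remark}\label{setsclusters}
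Let $N=3$, $p_1=(1,0,1)$ and $p_2=(0,1,-1)$. Since $|p_1+p_2|<2$, Lemma~\ref{cones} applies. So, for densities $h\varphi$ with this Wulff shape and with $h$ $\alpha$-H\"older, $0<\alpha<1$, sets have the $\eps-\eps^\beta$ property with $\beta=\beta(\alpha,3/2)$. However, the top and bottom faces of $W$ are two orthogonal segments, so $(W-W)/2$ has a square face. By Theorem~\ref{sharp}~(ii), the best exponent for $m\geq2$ is the strictly smaller number $\beta(\alpha,1)$.
\end{remark}

\begin{proof}[Proof of Theorem~\ref{counter}]
Write $n=N-1\geq3$ and $x=(x',x_N)$. The idea is to make the caps long in one direction only, and to let this direction change along $n$ disjoint families of rods.

\step{I}{The density.}
For $1\leq i\leq n$ let
\[
T_i=\big\{x'\in\R^n:\ \dist(x_j-i/n,\Z)\leq1/(4n)\ \ \forall\,j\neq i\big\}\,.
\]
Since $n\geq3$, these sets have mutual distance at least $1/(2n)$. So there is a Lipschitz map $b:\R^n\to\R^n$ with $|b|\leq1$ and $b=e_i$ on $T_i$. Given a sequence $\delta_k\searrow0$ in $(0,1)$, set
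\[
t_k=\delta_k^\alpha\,,\qquad r_k=\frac{\delta_k}{\sqrt{t_k}}\,,\qquad a_k=r_k^{\alpha/2}=t_k^{(2-\alpha)/4}\,.
\]
We let the sequence decrease so fast that $\sum a_k<\infty$ and $2a_{k+1}\leq t_k/a_k$. Define
\[
p_k(x)=\big(a_kb(x'/r_k),\,1-t_k\big)\,,\qquad\varphi_x(\nu)=\max\Big\{|\nu|,\ \sup_kp_k(x)\cdot\nu\Big\}\,,
\]
and $g(x,\nu)=(1+\omega(|x_N|))\varphi_x(\nu)$.

If $|\nu|=1$ and $p_k(x)\cdot\nu>1$ for some $x$, then $\nu_N>0$ and $a_k|\nu'|>\max\{t_k,|\nu'|^2/2\}$, that is, $t_k/a_k<|\nu'|<2a_k$. These intervals are pairwise disjoint, so Lemma~\ref{cones} gives $V_{W_x}(t)\leq Ct^{N/2}$. The bound $|\nu'|<2a_k$ also shows that the values of $\max\{1,p_k\cdot\nu\}$ at two points $x$ and $y$ differ by at most
\[
2a_k^2\,|b(x'/r_k)-b(y'/r_k)|\leq Ca_k^2r_k^{-\alpha}|x-y|^\alpha=C|x-y|^\alpha\,.
\]
Hence $g$ satisfies~\eqref{hyp}.

\step{II}{Estimates for a competitor.}
Let $H=\{x_N<0\}$, and let $F\Delta H$ be bounded, with $|F\setminus H|\geq\eps$. Fix $k$ and drop it from the notation. Since $g(x,e_N)=1$ on $\partial H$, writing $\nu=\nu_F$ we have, as in~\eqref{calib},
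\[
\Delta:=P(F)-P(H)\geq\int_{\partial^*F}\big(\omega(|x_N|)+\varphi_x(\nu)-\nu_N\big)\,d\Hs\,.
\]
In particular~\eqref{low1} holds, with $\Sigma=\partial^*F\cap\{x_N>\delta\}$. We have $|\nu'|^2\leq2(\varphi_x(\nu)-\nu_N)$ everywhere, and $a\nu_i^+\leq\varphi_x(\nu)-\nu_N+t$ when $x'\in rT_i$.

Let $v(x')$ be the length of $\{s>\delta:(x',s)\in F\}$. This is a compactly supported $BV$ function, and $-D_iv$ is the projection on $\R^n$ of the measure $\nu_i\Hs$ restricted to $\Sigma$. Since $rT_i$ is a union of lines parallel to $e_i$, we have $D_iv(rT_i)=0$, so $|D_iv|(rT_i)=2(D_iv)^-(rT_i)$. Using also the Cauchy--Schwarz inequality, we get
\begin{equation}\label{vest}
|\{v>0\}|\leq\frac{C\Delta}t\,,\qquad|Dv|(\R^n)\leq\frac{C\Delta}{\sqrt t}\,,\qquad|D_iv|(rT_i)\leq\frac{C\Delta}a\,.
\end{equation}

\step{III}{Conclusion.}
Fix $i$ and $s\in\R$. For $y\in e_i^\perp\subseteq\R^n$, let $w(y)$ be the integral of $|v(\cdot+se_i)-v|$ on the line $y+\R e_i$. The total variation of $w$ is at most $2|Dv|(\R^n)$, and its integral on $rT_i\cap e_i^\perp$ is at most $|s|\,|D_iv|(rT_i)$. The set $rT_i\cap e_i^\perp$ fills a fixed fraction of each cube of a grid of side $r$. The Poincar\'e inequality in these cubes and~\eqref{vest} then give $\int w\leq C\Delta(|s|/a+r/\sqrt t)$. Since $r/\sqrt t=\delta/t$, combining the $n$ directions we obtain
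\[
\|v(\cdot+y)-v\|_{L^1}\leq C\Delta\Big(\frac{|y|}a+\frac\delta t\Big)\qquad\forall\,y\in\R^n\,.
\]
We average over the ball $\{|y|\leq C(\Delta/t)^{1/n}\}$, with $C$ so large that its measure is at least twice that of $\{v>0\}$. The average of the left-hand side is at least $\frac12\int v$. Together with~\eqref{low1}, this yields $\eps\leq C\Delta\big(a^{-1}(\Delta/t)^{1/n}+\delta/t\big)$, that is,
\[
\Delta\geq c\min\Big\{\frac t\delta\,\eps,\ (ta^n)^{\frac1N}\eps^{\frac{N-1}N}\Big\}\,.
\]
Now $ta^n=t^{\kappa}$ with $\kappa=1+(N-1)(2-\alpha)/4$, and $\kappa<N/2$ because $\alpha>2/(N-1)$. Along the sequence $\eps_k=\delta_k^{\kappa\alpha+N(1-\alpha)}\to0$, every competitor thus satisfies $\Delta\geq c\,\eps_k^{\beta(\alpha,\kappa)}$. Since $\beta(\alpha,\kappa)<\beta(\alpha,N/2)$, the proof is complete.
\end{proof}

\end{document}
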